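# The Energy Crossover between Skyrmions and Faddeev-Hopf Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Skyrme system with a squashed 3-sphere as target connects the SU(2) Skyrme model ($\alpha=0$) to the Skyrme-Faddeev model ($\alpha=1$). This paper estimates its minimal energy for every charge $N$ and every $\alpha$. We derive an explicit lower bound, which changes from $N^{3/4}$ growth to linear growth at $N=(1-\alpha)^{-2}$. The bound is accurate to within a universal factor, and for large $N$ this factor is at most $1.43$. In the linear regime near $\alpha=1$, twisted stacks of vortex lattices come within $4.1\%$ of it.

## I. Introduction

Skyrmions and Hopf solitons obey different energy laws. The minimal energy is proportional to the charge $N$ in the Skyrme model, but grows like $N^{3/4}$ in the Skyrme-Faddeev model [1, 2]. Ward [3] joined the two models by shrinking the Hopf fibres of the target sphere (see also [4]), and followed the solutions with $N=1,3,4$ numerically as the squashing parameter $\alpha$ increases from 0 to 1.

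For $0<\alpha<1$, the lower bound in use has been the linear Bogomolny bound [5, 6], which becomes trivial as $\alpha\to1$. Silva Lobo and Ward [6] computed several crystals, whose energies per charge all tend to $0.55$ or more in that limit. Naya, Schubring, Shifman and Wang [7] noted that the linear bound must overtake the $N^{3/4}$ law at large $N$, for any $\alpha<1$. These works leave open the size of the minimal energy, and in particular whether the linear bound has the right order near $\alpha=1$.

Let $E_N(\alpha)$ be the infimum of the energy on $\mathbf R^3$ at charge $N\ge1$, normalized as in [3]. With $x_+=\max(x,0)$, put

$$
B_N(\alpha)=\left[\frac{9(1-\alpha)N^2+2N^{3/2}\big(1-(1-\alpha)\sqrt N\,\big)_+^2}{(3-\alpha)(3-2\alpha)}\right]^{1/2}. \tag{1}
$$

We shall prove the following.

**(A)** There is a universal constant $C$ such that $B_N\le E_N\le CB_N$ for all $N\geq1$ and all $\alpha\in[0,1]$. The lower bound also holds on round 3-spheres, and the identity map of the unit sphere attains it for every $\alpha$.

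**(B)** There is an $N_0$, independent of $\alpha$, such that $E_N\le1.43\,B_N$ for $N\ge N_0$.

**(C)** If $\alpha\to1$ and $(1-\alpha)^2N\to\infty$, then $\limsup E_N/B_N<1.041$.

So the crossover occurs at $N_*=(1-\alpha)^{-2}$. Above $N_*$, formula (1) is the Bogomolny bound. Below $N_*$ it is strictly stronger, by a factor of order $(N_*/N)^{1/4}$.

The improvement uses the sharp curl-Sobolev inequality of Wang and Zhang [8]. At $\alpha=1$, the lower bound is Ward's conjectured $E\ge N^{3/4}$ [9], which follows directly from their inequality and is not claimed as new. The upper bounds build on three earlier ideas: composing the Hopf map with a map of high degree [2, 10], the multi-sheet fields of [6], and the use of elliptic functions for Skyrme lattices [11].

## II. Family of Energy Bounds

Let us write the field as a unit vector $Z=(Z^1,Z^2)^t\in\mathbf C^2$, and put $\epsilon=\sqrt{1-\alpha}$. Define

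$$
A=-\mathrm iZ^\dagger dZ,\qquad P=P_1+\mathrm iP_2=Z^1dZ^2-Z^2dZ^1,\qquad F=\tfrac12dA=P_1\wedge P_2 .
$$

The target metric is $P_1^2+P_2^2+\epsilon^2A^2$. The Hopf projection $w=Z^2/Z^1$ takes values in a sphere of area $\pi$, with $|P|=|dw|/(1+|w|^2)$, and $F$ is the pull-back of its area form. We identify 1-forms and 2-forms with vectors. The energy of [3] is

$$
E=\frac{I_2}{4\pi^2(3-\alpha)}+\frac{I_4}{4\pi^2(3-2\alpha)},\qquad I_n=\int e_n,
$$

$$
e_2=|P|^2+\epsilon^2|A|^2,\qquad e_4=|F|^2+\epsilon^2|A\wedge P|^2 .
$$

The charge is $N=(2\pi^2)^{-1}\int h$, where $h=A\cdot F$. Fields are taken to be Lipschitz, and on $\mathbf R^3$ constant outside a ball.

It is convenient to use the scale-invariant quantity

$$
J[Z]=\frac{\sqrt{I_2I_4}}{2\pi^2},
$$

and its infimum $J_N$ over fields of charge $N$ on $\mathbf R^3$. Put $\nu=\sqrt{(3-\alpha)(3-2\alpha)}$. Then $E\ge J/\nu$, with equality at the optimal scale, so $E_N=J_N/\nu$. Likewise $J_N=\inf(I_2+I_4)/4\pi^2$. Reflecting space, and placing fields side by side after matching their vacua by an SU(2) rotation, gives

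$$
J_{-N}=J_N,\qquad J_{M+N}\le J_M+J_N. \tag{2}
$$

In terms of $t=\epsilon N^{1/4}$ and $\phi(t)=\sqrt{2+5t^2+2t^4}$, formula (1) reads

$$
\nu B_N=\begin{cases}N^{3/4}\phi(t)&\text{if } t\le1,\\ 3\epsilon N&\text{if } t\ge1.\end{cases} \tag{3}
$$

In particular, $B_N$ is comparable to $N^{3/4}+\epsilon N$, with universal constants.

The inequality of Wang and Zhang [8] states that every smooth 1-form $a$ on the unit 3-sphere satisfies

$$
\int a\wedge da\le\tfrac12(2\pi^2)^{-1/3}\Big(\int|da|^{3/2}\Big)^{4/3}.
$$

Both sides are conformally invariant, so it holds on any round sphere, and for compactly supported forms on $\mathbf R^3$. By mollification it applies to $a=A$, and gives

$$
\int|F|^{3/2}\ge2\pi^2N^{3/4}. \tag{4}
$$

Now consider a point where $F\neq0$. The vectors $P_1$ and $P_2$ are orthogonal to $F=P_1\times P_2$, and the component of $A$ along $F$ is $h/|F|$. Hence

$$
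|P|^2\ge2|F|,\qquad |A|^2\ge\frac{h^2}{|F|^2},\qquad |A\wedge P|^2\ge\frac{h^2}{|F|^2}|P|^2\ge\frac{2h^2}{|F|}. \tag{5}
$$

With $\tau=\epsilon|h|/|F|^{3/2}$, this gives $e_2\ge|F|(2+\tau^2)$ and $e_4\ge|F|^2(1+2\tau^2)$. So $\sqrt{e_2e_4}\ge|F|^{3/2}\phi(\tau)$.

For any $t_0\in[0,1]$, the Cauchy-Schwarz inequality and $\tau^2\ge2\tau t_0-t_0^2$ give

$$
\phi(t_0)\phi(\tau)\ge2+5t_0\tau+2t_0^2\tau^2\ge2(1-t_0^4)+(5t_0+4t_0^3)\tau .
$$

Therefore

$$
\phi(t_0)\sqrt{e_2e_4}\ge2(1-t_0^4)|F|^{3/2}+(5t_0+4t_0^3)\,\epsilon|h|,
$$

and this also holds where $F=0$. Integrating, and using (4) together with $\sqrt{I_2I_4}\ge\int\sqrt{e_2e_4}$, we get

$$
\phi(t_0)\,J[Z]\ge N^{3/4}\big[2(1-t_0^4)+(5t_0+4t_0^3)\,t\big].
$$

The choice $t_0=\min(t,1)$ yields $J\ge\nu B_N$, which is the lower bound in (A). For $N\ge N_*$ the term involving (4) drops out, so (C) does not depend on [8].

The identity map of the unit sphere has $E=1=B_1(\alpha)$. It is therefore a global minimum in its class, for every member of the family.

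## III. Families of Trial Fields

Throughout, $\langle\cdot\rangle$ denotes a volume average.

**Transfer from the sphere.** Let $G:S^3\to S^3$ have degree $N$, so that $J[G]=\sqrt{\langle e_2\rangle\langle e_4\rangle}$ on the unit sphere. Let $U:\mathbf R^3\to S^3$ have degree $M$, and let $e_n^0$ be its densities at $\alpha=0$.

Consider $G\circ g\circ U$, with $g$ distributed uniformly over SO(4). For fixed $x$, the point $gU(x)$ is uniformly distributed, and so is the rotation of the tangent space at that point. Since SO(3) acts irreducibly on vectors and on bivectors, the mean of $e_n(G\circ g\circ U)$ at $x$ is $\frac13e^0_n(x)\langle e_n(G)\rangle$. The chain rule is valid here for almost all $(g,x)$, by Fubini's theorem.

The mean of $\sqrt{I_2I_4}$ is at most the geometric mean of the means of $I_2$ and $I_4$. Choosing a suitable $g$, and then minimizing over $U$, gives

$$
J_{MN}\le E_M(0)\,J[G]. \tag{6}
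$$

Taking $G$ to be the identity shows that $E_M(\alpha)\le E_M(0)$ for all $M$, in line with the numerical results of [3].

To bound $E_1(0)$, take a hedgehog with the power-law profile $f=2\arctan r^{-3/2}$ (cf. [12]). Since $rf'=-\frac32\sin f$, its integrals at $\alpha=0$ are

$$
I_2=17\pi\int_0^\infty\sin^2\!f\,dr=\frac{136\pi^2}{9\sqrt3},\qquad I_4=22\pi\int_0^\infty\frac{\sin^4\!f}{r^2}\,dr=\frac{2816\pi^2}{243\sqrt3}.
$$

The compactly supported profiles $\pi(f-\delta)_+/(\pi-\delta)$ approach these values as $\delta\to0$. Hence

$$
E_1(0)\le\mu:=\frac{16\sqrt{374}}{243}<1.2734 . \tag{7}
$$

**Twisted sheets.** We need to cut off fields that fill all of space. There is a constant $C$ such that every $\lambda$-Lipschitz map from a closed subset of $\mathbf R^3$ into $S^3$ has a $C\lambda$-Lipschitz extension to $\mathbf R^3$ [13]. So a globally Lipschitz field can be kept on a cube of side $L$ and made constant at unit distance from it, with a Lipschitz constant independent of $L$. The transition layer contributes $O(L^2)$ to $I_2$, $I_4$ and the charge.

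Suppose $\epsilon>0$. Let $\mathbf a_j$, for $j\in\mathbf Z$, be vectors in the $xy$-plane, each obtained from its predecessor by the same rotation. Put $p=\frac12|\mathbf a_j+\mathbf a_{j+1}|$ and $q=|\mathbf a_{j+1}-\mathbf a_j|$; any positive values can be arranged. In the slab $j\pi/2\le z\le(j+1)\pi/2$, set

$$
Z=\big(\cos z\;e^{\mathrm i\mathbf a_e\cdot\mathbf x},\ \sin z\;e^{\mathrm i\mathbf a_o\cdot\mathbf x}\big), \tag{8}
$$

where $e$ and $o$ are the even and odd members of $\{j,j+1\}$. A phase changes only where its modulus vanishes, so $Z$ is Lipschitz. The four-sheet pattern of [6] corresponds to a rotation through $\pi/2$.

Across slab $j$, the vector $A$ moves along the chord from $\mathbf a_j$ to $\mathbf a_{j+1}$, and one finds

$$
|A|^2=p^2+\tfrac14q^2\cos^22z,\qquad |F|^2=\tfrac14q^2\sin^22z,
$$

$$
|P|^2=1+|F|^2,\qquad |A\wedge P|^2=|A|^2+p^2|F|^2 .
$$

With the appropriate sense of rotation, $h=\frac12pq|\sin2z|$. Put $\zeta=\sqrt{1+\epsilon^2}$, and choose $p^2=\zeta/\epsilon^2$ and $q^2=8/\zeta$. Then

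$$
\langle e_2\rangle=\langle e_4\rangle=1+2\zeta,\qquad \langle h\rangle=\frac{\sqrt8}{\pi\epsilon}.
$$

By (2), $J_N/N$ converges to its infimum as $N\to\infty$. Cutting off (8) on large cubes therefore gives, for every $\alpha<1$,

$$
\lim_{N\to\infty}\frac{E_N}{B_N}\le\frac{\pi\,(1+2\sqrt{2-\alpha})}{6\sqrt2}<1.418 . \tag{9}
$$

**Strips of vortex lattice.** Near $\alpha=1$ we can do better by giving each sheet an internal structure. Call a Lipschitz map $W:(\mathbf R/2\pi\mathbf Z)\times[0,H]\to S^3$ a *strip* if

$$
W(y,0)=(1,0),\qquad W(y,H)=(e^{\mathrm iny},0)
$$

for some integer $n\ge1$. For such a map, write $P=P_y\,dy+P_z\,dz$ and $F=\beta\,dz\wedge dy$. Stokes' theorem gives $\bar\beta:=\langle\beta\rangle=n/2H$. Define

$$
\Omega=\frac{\Gamma(1/6)\Gamma(1/2)}{\Gamma(2/3)}=7.2859\ldots,\qquad \kappa=\frac{\Omega^2}{6\pi\sqrt5}=1.2594\ldots
$$

We claim that for every $\theta>0$ there is a strip with

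$$
\langle|P_y|^2+|P_z|^2\rangle\le2(1+\theta)\bar\beta,\qquad \langle\beta^2\rangle\le(1+\theta)\kappa\bar\beta^2 . \tag{10}
$$

To see this, let $w$ be the elliptic function of degree two satisfying $w'^2=w^3-2^{-3/2}$, with a pole at the origin. Its period lattice is equilateral, with side

$$
2\int_{1/\sqrt2}^\infty\big(u^3-2^{-3/2}\big)^{-1/2}du=\tfrac23\,2^{1/4}\,\Omega .
$$

So the period torus $T$ has area $|T|=2\sqrt6\,\Omega^2/9$. The flux density of $w$ is $b=|w^3-2^{-3/2}|/(1+|w|^2)^2$, and holomorphy gives $|P|^2=2b$. Changing variables to $w$, we have

$$
\int_Tb=2\pi,\qquad \int_Tb^3=2\pi\int_0^\infty\frac{u^3+\frac18}{(1+u)^6}\,du=\frac{3\pi}{20}.
$$

By Cauchy-Schwarz, $\int_Tb^2\le\pi\sqrt{3/10}$. Consequently $\langle b^2\rangle/\langle b\rangle^2\le|T|\sqrt{3/10}/4\pi=\kappa$.

Now rescale so that the real period is $2\pi$, and take $R$ rows of the lattice. Contract each boundary loop to $w=0$ in a collar of unit width. The two loops are translates of a fixed loop, so this changes the height and all the integrals by $O(1)$ as $R\to\infty$.

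Circle bundles over a cylinder are trivial, so the resulting map has a Lipschitz lift to $S^3$. Multiplying the lift by a phase gives the required boundary values, with $n=2R+O(1)$ after reversing $y$ if necessary. For large $R$, this strip satisfies (10).

**Stacks of strips.** Use coordinates $(\cos\eta\,e^{\mathrm i\xi_1},\sin\eta\,e^{\mathrm i\xi_2})$ on $S^3$. On the region $0<\eta<\pi/2$ we consider two metrics. Each comes with a plane curve $\gamma(\eta)$, which we identify with the 1-form $\gamma\cdot d\xi$.

| | metric | $\gamma$ | $\sigma$ | $c$ |
|---|---|---|---|---|
| round | $d\eta^2+\cos^2\!\eta\,d\xi_1^2+\sin^2\!\eta\,d\xi_2^2$ | $(\cos^2\!\eta,\sin^2\!\eta)$ | $2$ | $1$ |
| flat | $d\eta^2+d\xi_1^2+d\xi_2^2$ | $(\cos\eta,\sin\eta)$ | $1$ | $\pi/2$ |

In both cases the forms $d\eta$, $\gamma$, $\gamma'/\sigma$ are orthonormal, and $c=\int_0^{\pi/2}\det(\gamma,\gamma')\,d\eta$.

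In either case, and for each $\theta>0$, we shall construct maps $G_k:S^3\to S^3$ for all large integers $k$. They do not depend on $\epsilon$, and have three properties:

1. In the round metric, $G_k$ has Lipschitz constant $O(k)$, and its Hopf projection has Lipschitz constant $O(\sqrt k)$.
2. The degree of $G_k$ is $(c+o(1))k^2$.
3. In the chosen metric, and for all $\epsilon\in[0,1]$,

$$
\langle e_2\rangle\le(1+\theta)\big(\sigma k+\epsilon^2k^2\big),\qquad \langle e_4\rangle\le(1+\theta)\big(\tfrac14\kappa\sigma^2k^2+\epsilon^2\sigma k^3\big). \tag{11}
$$

Fix a strip $W$ satisfying (10) with $\theta/2$ in place of $\theta$, and then a small $\delta>0$. Let $\chi(\eta)$ be smooth, with $0\le\chi'\le4$, equal to $\eta$ on $[\delta,\pi/2-\delta]$, and equal to $0$ or $\pi/2$ within $\delta/2$ of the respective endpoint. Put $\tilde\gamma=\gamma\circ\chi$. In either metric, $|\tilde\gamma|$ and $|\tilde\gamma'|$ are bounded independently of $\delta$.

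Divide $[0,\pi/2]$ into $\lceil\frac\pi2\sqrt{k\sigma/Hn}\,\rceil$ bands of equal width $\Delta$, and put $\rho=H/\Delta$. As $k\to\infty$,

$$
\rho^2\sim\frac{k\sigma}{2\bar\beta},\qquad \frac{k\Delta}{n}\sim\frac\rho\sigma . \tag{12}
$$

Let $v_j\in n\mathbf Z^2$ be obtained by rounding down the components of $k\tilde\gamma(j\Delta)$, and put $u_j=(v_{j+1}-v_j)/n$. On the band $j\Delta\le\eta\le(j+1)\Delta$, define

$$
G_k=e^{\mathrm iv_j\cdot\xi}\,W\big(u_j\cdot\xi,\ \rho(\eta-j\Delta)\big).
$$

The boundary values of $W$ make adjacent bands agree. Near $\eta=0$ we have $u_j=0$ and $G_k$ is independent of $\xi_2$, and near $\eta=\pi/2$ it is similarly independent of $\xi_1$. So $G_k$ is well defined on $S^3$.

Since $k\Delta^2=O(1)$, we have $u_j=(k\Delta/n)\tilde\gamma'+O(1)$ throughout band $j$. Differentiation gives

$$
A=k\tilde\gamma+O(\sqrt k),\qquad P=e^{2\mathrm iv_j\cdot\xi}\big(P_y\,u_j\cdot d\xi+\rho P_z\,d\eta\big),\qquad F=\rho\beta\,d\eta\wedge(u_j\cdot d\xi).
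$$

The form $d\xi_2$ is absent near $\eta=0$, and $d\xi_1$ is absent near $\eta=\pi/2$. So these expressions prove property 1.

Only the term $v_j\cdot d\xi$ of $A$ contributes to $A\wedge F$, since the rest is pulled back from the two-dimensional strip. Band $j$ therefore carries charge $\det(v_j,v_{j+1})$. Summing over the bands gives

$$
\deg G_k=k^2\int\det(\tilde\gamma,\tilde\gamma')\,d\eta+O(k^{3/2})=ck^2+O(k^{3/2}),
$$

which is property 2.

On the bands contained in $[\delta,\pi/2-\delta]$, the forms $d\eta$, $A/k$ and $u_j\cdot d\xi/\rho$ are orthonormal up to uniform errors $o(1)$. Writing $Y=|P_y|^2+|P_z|^2$, we get

$$
|A|^2=k^2(1+o(1)),\qquad |P|^2=\rho^2(Y+o(1)),
$$

$$
|F|^2=\rho^4(\beta^2+o(1)),\qquad |A\wedge P|^2=k^2\rho^2(Y+o(1)).
$$

On these bands $u_j\ne0$, so the arguments of $W$ are uniformly distributed over the strip with respect to $d\eta\,d\xi$. The volume density is constant across such a band up to a factor $1+o(1)$. By (10) and (12), the four averages are asymptotically at most $1+\theta/2$ times

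$$
k^2,\qquad \sigma k,\qquad \tfrac14\kappa\sigma^2k^2,\qquad \sigma k^3
$$

respectively.

The remaining bands have total volume $O(\delta)$. There, for large $k$, the four densities are at most $k^2$, $k$, $k^2$ and $k^3$ times a constant depending only on $W$. Taking $\delta$ small proves (11).

## IV. Energies at Large Charge

Let us begin with the upper bound in (A). The round maps $G_k$ with $\theta=1$, together with (6), give

$$
J_{\deg G_k}\le Ck^{3/2}(1+\epsilon^2k).
$$

If $N\le N_*$ is large, take $k=\lfloor\sqrt{3N/4}\rfloor$. Then $N/2\le\deg G_k\le N$ and $\epsilon^2k\le1$. So by (2), at least half of the charge can be removed at a cost of $CN^{3/4}$. Repeat this until the remainder is below a fixed threshold, and then use $J_1\le3\mu$. The costs form a geometric series, so $J_N\le CN^{3/4}$ for all $N\le N_*$.

If $N>N_*$, split $N$ into at most $4N/N_*$ parts, each no larger than $N_*$. This gives $J_N\le C\epsilon N$, and (A) is proved.

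It follows from (2) and (A) that

$$
|J_N-J_{N'}|\le J_{|N-N'|}=o(B_N)\quad\text{whenever } N'/N\to1, \tag{13}
$$

uniformly in $\alpha$. So in what follows, a trial field only needs the right charge asymptotically.

**The linear regime.** Suppose that $\epsilon\to0$ and $t\to\infty$. Take the flat maps $G_k$, with $k=\lfloor\sqrt\kappa/2\epsilon^2\rfloor$. Let $U$ be the four-sheet field

$$
U=\big(|\cos z|\,e^{\mathrm ix\,\mathrm{sgn}\cos z},\ |\sin z|\,e^{\mathrm iy\,\mathrm{sgn}\sin z}\big).
$$

Each period cube of side $2\pi$ consists of four slabs. The field $U$ maps each of them isometrically onto the flat region $0<\eta<\pi/2$, all with the same orientation.

Cut $U$ off outside $L^3$ period cubes, where $L=\lfloor(N/2\pi k^2)^{1/3}\rfloor$. Note that $L\to\infty$, because $t\to\infty$. After a reflection if necessary, the resulting field $U_L$ has degree $4L^3+O(L^2)$. So $Z=G_k\circ U_L$ has charge $(1+o(1))\,2\pi L^3k^2\sim N$.

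In the transition layer, property 1 and $\epsilon^2k\le1$ give $e_2=O(k)$ and $e_4=O(k^2)$. Its relative contribution is thus $O(1/L)$. In the interior we use (11), with $\epsilon^2k\to\sqrt\kappa/2$, and obtain

$$
J[Z]\le(1+\theta+o(1))\,4\pi L^3\epsilon k^2\big(1+\tfrac12\sqrt\kappa\big)=(1+\theta+o(1))(2+\sqrt\kappa)\,\epsilon N .
$$

Since $\theta$ is arbitrary, (3) and (13) give

$$
\limsup\frac{E_N}{B_N}\le\frac{2+\sqrt\kappa}{3}<1.041 ,
$$

which is (C).

**The sublinear and crossover regimes.** Suppose next that $N\to\infty$ and $t\to t_\infty<\infty$. Put $M=\max(1,\lceil t_\infty^4\rceil)$ and $k=\lfloor\sqrt{N/M}\rfloor$, so that $\epsilon^2k\to s=t_\infty^2/\sqrt M\le1$. Transfer the round map $G_k$ to $\mathbf R^3$ by (6) and (7), and take $M$ copies. Then (11) and (13) give

$$
\limsup\frac{J_N}{N^{3/4}}\le\mu M^{1/4}\sqrt{(2+s)(\kappa+2s)} .
$$

If $t_\infty\le1$, then $M=1$ and $\phi(t_\infty)^2=(2+s)(1+2s)$. Hence

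$$
\limsup\frac{E_N}{B_N}\le\mu\sqrt{\frac{\kappa+2s}{1+2s}}\le\mu\sqrt\kappa .
$$

If $t_\infty>1$, then $1/\sqrt2<s\le1$ and $t_\infty=M^{1/4}\sqrt s$. Hence

$$
\limsup\frac{E_N}{B_N}\le\mu\sqrt{\frac{(2+s)(\kappa+2s)}{9s}}\le\mu\sqrt{1.14}<\mu\sqrt\kappa .
$$

Finally, $\mu\sqrt\kappa<1.43$.

We can now prove (B). Any sequence of pairs $(\alpha,N)$ with $N\to\infty$ has a subsequence of one of three kinds: $t$ has a finite limit; or $t\to\infty$ and $\epsilon\to0$; or $\epsilon\to\epsilon_0>0$. The first two have just been treated. In the third, the functionals $J$ at $\epsilon$ and at $\epsilon_0$ differ by a factor tending to 1, uniformly over all fields, so (9) applies. In each case $\limsup E_N/B_N<1.43$, and (B) follows.

**Crystals and strings.** By (A) and (C), the bulk energy per charge $e(\alpha)=\lim_{N\to\infty}E_N/N$ satisfies

$$
2.12\sqrt{1-\alpha}\le e(\alpha)\le2.21\sqrt{1-\alpha}
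$$

for all $\alpha$ close enough to 1. The crystals of [6] therefore cannot be optimal in this limit. Already at $\alpha=0.99$, the explicit bound (9) gives $e(\alpha)<0.24$.

The reason is that long periods are needed. For a periodic field on a rectangular cell with longest side $L_{\max}$, Fourier expansion gives $\int A\cdot F\le(L_{\max}/\pi)\int|F|^2$. Hence

$$
\frac EN\ge\frac{\pi}{2(3-2\alpha)L_{\max}},
$$

as noted for $\alpha=1$ in [6, 14]. A crystal with the optimal order of energy must thus have a period at least of order $(1-\alpha)^{-1/2}$. This is the pitch of the twist in (8).

The estimates also control the position curves, which are the preimages of points under the Hopf projection. By the coarea formula, their mean length is $\ell=\pi^{-1}\int|F|$. From (4), (5) and Cauchy-Schwarz,

$$
2\pi\ell\le I_2,\qquad \pi\ell\,I_4\ge\Big(\int|F|^{3/2}\Big)^2+2\epsilon^2\Big(\int|h|\Big)^2\ge4\pi^4\big(N^{3/2}+2\epsilon^2N^2\big).
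$$

So for every field whose energy is within a fixed factor of $E_N$, the length $\ell$ is comparable to $N^{3/4}+\epsilon N$. The linking per unit length, $N/\ell$, is then comparable to $\min\{N^{1/4},(1-\alpha)^{-1/2}\}$: it grows with the charge up to $N_*$, and then saturates.

To summarize, the single formula (1) describes the minimal energy across the whole family, with Hopf-like behaviour below $N_*$ and Skyrme-like behaviour above it. The results concern the infimum of the energy and fields close to it. They do not establish that the infimum is attained, or identify the shapes of individual solitons. It would be interesting to know whether $E_N/B_N$ converges to a function of $N/N_*$ alone as $\alpha\to1$ and $N\to\infty$; such a function would have to lie between $1$ and $1.43$.
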